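# Smoothness-Penalized Deconvolution When the Error Transform Has Zeros: Minimax Rates over Sobolev Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating a density with $k$ square-integrable derivatives from observations with additive error of known density. Rates for smoothness-penalized deconvolution (SPeD) over this class are known for normal, Cauchy and Laplace errors. We extend them to errors, such as the uniform, whose Fourier transform decays like $|\omega|^{-\nu}$ and has zeros of order $\mu\ge1$. No condition is placed on the tails or support of the target. For periodic zeros we show that the minimax mean integrated squared error is of exact order $n^{-2k/(4\mu k+2\mu+2\nu-1)}$. SPeD attains this rate after a correction that uses the non-negativity of the target, with tuning chosen from the data and no logarithmic loss. Every linear estimator is slower by a power of $n$, and we find the best linear rate exactly. For simple zeros that are not periodic, as with symmetric beta errors, our upper and lower bounds agree up to a logarithm.

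## 1 Introduction

Smoothness-penalized deconvolution was proposed by Yang et al. (2020), and its asymptotic theory is due to Kent and Ruppert (2022). Their main result on rates (Theorem 9) treats targets with $k$ square-integrable derivatives under normal, Cauchy or Laplace errors. One attraction of SPeD is that it remains well defined when the Fourier transform of the error density has zeros. For such errors, however, Kent and Ruppert obtain a rate only under a source condition that forces the transform of the target to vanish at the same points.

In this paper we obtain rates for these errors from the Sobolev assumption alone, and we show that they cannot be improved. Suppose the error transform decays like $|\omega|^{-\nu}$ and has zeros of order $\mu\ge1$ along an arithmetic progression. Under the regularity conditions of Section 3, the worst-case mean integrated squared error (MISE) over a Sobolev ball is at best of order
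$$
n^{-\frac{2k}{4\mu k+2\mu+2\nu-1}}\ \text{ among all estimators},\qquad n^{-\frac{2k}{4\mu k+2\mu+2\nu}}\ \text{ among linear estimators}.
$$
Both orders are attained (Theorems 7 and 8), the first by a corrected SPeD that is not told $k$. For uniform errors they are $n^{-2k/(4k+3)}$ and $n^{-2k/(4k+4)}$.

We observe independent copies $Y_1,\dots,Y_n$ of $Y=X+E$. Here $X$ has unknown pdf $f$, and $E$ is independent of $X$ with known pdf $g$, so $Y$ has pdf $h=g*f$. We write $\tilde v(\omega)=\int e^{-i\omega x}v(x)\,dx$ for the Fourier transform, $\|\cdot\|$ for the $L_2(\mathbb R)$ norm, and $\langle\omega\rangle=\max(1,|\omega|)$. For a kernel $P$ we write $P_M(x)=MP(Mx)$.

When $\tilde g$ has no zeros, optimal rates go back to Zhang (1990) and Fan (1991). The closest earlier work on errors with zeros is Hall and Meister (2007). Their ridge estimator has MISE of order $\max\{n^{-1/(2\mu)},n^{-2k/(2k+2\nu+1)}\}$, up to a logarithm in one boundary case, and they give corresponding lower bounds. These results need a condition on the derivative of $\tilde f$ or a pointwise bound on $\tilde f$. For larger classes they mention slower rates in a longer version of their paper, which we have not consulted. Theorem 8 below applies to every ridge estimator with non-random tuning.

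Other work restricts the tails of $f$. Meister (2008) imposes decay conditions. The zero-free rate is recovered under moment conditions by Feuerverger, Kim and Sun (2008) and Belomestny and Goldenshluger (2021), and under a finite left endpoint by Delaigle and Meister (2011). Goldenshluger and Kim (2021) find optimal pointwise rates over Hölder classes with a tail bound. Kent (2024) studies cross-validation for SPeD, with rates for normal and Cauchy errors. To our knowledge, the minimax MISE over the full Sobolev ball has not been determined before, even for uniform errors.

Several of our tools are borrowed. Perturbing $\tilde f$ near zeros of $\tilde g$ is the idea behind the lower bounds of Hall and Meister, Belomestny and Goldenshluger, and Goldenshluger and Kim. That an $L_1$ constraint can favor thresholding over linear methods is familiar from Donoho and Johnstone (1994) and, for densities on the line, from Juditsky and Lambert-Lacroix (2004). Projection onto densities goes back to Gajek (1986), and our tuning rule is a version of that of Goldenshluger and Lepski (2011). The main new ingredients are a pointwise envelope that removes the logarithm usually paid for thresholding, and least favorable densities built from a Fejér comb.

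Section 2 describes the perturbations that zeros conceal, and Section 3 lists the assumptions. Section 4 defines the estimator and decomposes its error. Section 5 gives the rates, and Section 6 comments on computation. Supporting facts and the longer proofs are in the appendices.

## 2 Ill-Posedness of the Problem

Convolution with $g$ nearly erases any function whose transform is concentrated near the zeros of $\tilde g$, even at moderate frequencies. Such a function is a slowly varying envelope multiplied by an oscillation. The next proposition measures how hard it is to detect.

We use two fixed kernels $K$ and $Q$, constructed in Fact 1. The transform $\tilde K$ equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. The kernel $Q$ is comparable to $(1+x^2)^{-1}$, and $\tilde Q$ is Lipschitz and vanishes outside $[-\frac12,\frac12]$. Let $D=Q/\int Q$, which is a pdf.

**Proposition 1.** *Let $Z_0$ be a finite set of zeros of $\tilde g$, at least $2$ apart, with $|z|\ge\max(N,2)$ for $z\in Z_0$. Suppose that $\mu\ge1$, $\nu>0$, and that $\tilde g$ is continuously differentiable on each $[z-1,z+1]$ with*
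$$
|\tilde g'(z+u)|\le C|z|^{-\nu}|u|^{\mu-1},\qquad |u|\le1.\tag{1}
$$
*Let $0<\epsilon\le1$, let $\chi$ be $D$ or $D^2$, and let $\Delta(x)=\epsilon\chi(\epsilon x)\sum_{z\in Z_0}c_ze^{izx}$ be real. Then $\int\Delta=0$,*
$$
\|\Delta\|^2=\epsilon\|\chi\|^2\sum|c_z|^2,\qquad\text{and}\qquad \int\frac{(g*\Delta)^2}{g*D_\epsilon}\le C\epsilon^{2\mu}N^{-2\nu}\sum|c_z|^2 .
$$

*Proof.* We have $\tilde\Delta(\omega)=\sum c_z\tilde\chi((\omega-z)/\epsilon)$. The summands live on the non-overlapping intervals $|\omega-z|\le\epsilon$, which exclude the origin. This gives the first two claims.

Since $g$ puts mass at least $\frac12$ on some bounded interval, $g*D_\epsilon(x)\ge c\epsilon/(1+\epsilon^2x^2)$. By the Plancherel theorem, the last integral is therefore at most
$$
C\epsilon^{-1}\int |\tilde g\tilde\Delta|^2+\epsilon^2|(\tilde g\tilde\Delta)'|^2 .
$$
By (1), the integrand is at most $C|c_z|^2\epsilon^{2\mu}N^{-2\nu}$ on $|\omega-z|\le\epsilon$. ∎

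A perturbation of this kind has length about $1/\epsilon$. Tail conditions limit how small $\epsilon$ can be, but a Sobolev condition does not.

## 3 Assumptions

For real $k>0$ and $L>0$, let $\mathcal F_k(L)$ be the set of pdfs with $\int|\omega|^{2k}|\tilde f(\omega)|^2d\omega\le L^2$. Since $|\tilde f|\le1$, these pdfs are square-integrable. For any $f\in L_2(\mathbb R)$ put
$$
\beta(B)=\frac1{2\pi}\int_{|\omega|>B/2}|\tilde f|^2 .
$$
Then $\|K_B*f-f\|^2\le\beta(B)$, and $\beta(B)\le L^2(2/B)^{2k}$ on $\mathcal F_k(L)$.

Let $Z$ be the zero set of $\tilde g$, and let $d(\omega)=\min\{1,\operatorname{dist}(\omega,Z)\}$. Fix $\mu\ge1$ and $\nu>\frac12$. The upper bounds use the following.

- **(G1)** $\sum_{j\in\mathbb Z}\operatorname{ess\,sup}_{[j,j+1]}g<\infty$.
- **(G2)** Distinct points of $Z\cup\{0\}$ are at least $2$ apart, and $|\tilde g(\omega)|\ge c\,d(\omega)^\mu\langle\omega\rangle^{-\nu}$ for all $\omega$.
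- **(G3)** If $\mu=1$, then $\tilde g$ is twice continuously differentiable and $|\tilde g''(\omega)|\le C\langle\omega\rangle^{-\nu}$.

The spacing $2$ is a normalization: any positive spacing can be brought to it by a change of units. The lower bounds use the following.

- **(G4)** Condition (1) holds at every $z\in Z$, with one constant.
- **(G5)** $Z$ contains an infinite arithmetic progression.

Finally, the order $m$ of the penalty will be a real number satisfying

- **(P)** $m\ge-\nu$ and $\theta:=\nu-(m+\nu)(1-1/\mu)>\frac12$.

For simple zeros, (P) allows every derivative penalty $m\ge1$. For multiple zeros it calls for a lower order, and $m=-\nu$ is always allowed.

*Example 1.* The $\mu$-fold convolution of the uniform density on $[-1,1]$ has $\tilde g(\omega)=(\sin\omega/\omega)^\mu$. It satisfies (G1)–(G5) with $\nu=\mu$, and (P) allows $m=0$. Convolving further with a Laplace density preserves (G1)–(G5), with $\nu=\mu+2$.

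*Example 2.* For $\nu\ge1$, the beta density $g(x)\propto(1-x^2)_+^{\nu-1}$ has $\tilde g(\omega)\propto\omega^{1/2-\nu}J_{\nu-1/2}(\omega)$. The standard asymptotics of the Bessel function give (G1)–(G4) with $\mu=1$. The zeros are simple and their spacing tends to $\pi$.

Constants $C,c>0$ may change from line to line. They depend only on $g$ and $m$, except that in Section 5 and its proofs they may also depend on $k$, $L$ and the constant $\tau$ of Definition 3.

## 4 The Estimator

Let $w(\omega)=|\omega|^{2m}$ if $m\ge0$, and $w(\omega)=\langle\omega\rangle^{2m}$ if $m<0$. Our pilot estimate of $h$ is $h_n=n^{-1}\sum_iK_N(\cdot-Y_i)$, with bandwidth $1/N\le1$.

**Definition 1.** The **SPeD** of $h_n$ is
$$
f_n^\alpha=\operatorname*{arg\,min}_{v\in L_2(\mathbb R)}\ \|g*v-h_n\|^2+\frac\alpha{2\pi}\int w|\tilde v|^2 .
$$

For integer $m\ge1$ the penalty is $\alpha\|v^{(m)}\|^2$, as in Kent and Ruppert (2022).

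The correction rests on a simple observation. If $f\ge0$, then $K_N*f$ cannot exceed $2^l$ times a suitable average of $f$ over a window $2^l$ times as wide. These wider averages can be estimated with less noise, even after multiplication by $2^l$, so they can be used to trim spurious peaks. Set
$$
r_N=\big(N^{2\mu+2\nu-1}/n\big)^{1/(2\mu)},\qquad \mathcal N=\{N=2^J:\ J=0,1,\dots,\ r_N\le1\}.
$$
Let $\Pi$ be the $L_2$ projection onto the closed convex set $\overline{\mathcal C}=\{v\in L_2(\mathbb R):v\ge0,\ \int v\le1\}$.

**Definition 2.** For $N=2^J\in\mathcal N$, take $\alpha=N^{-2m-1}/n$ and put
$$
\hat U_0=f_n^\alpha,\qquad \hat U_l=2^l\,Q_{N/2^l}*f_n^\alpha\quad(1\le l\le J),\qquad V=\min_{0\le l\le J}\hat U_l .
$$
The **enveloped SPeD** is $\mathring f_N=\Pi(V_+)$.

**Definition 3.** For a constant $\tau>0$, let
$$
\hat\beta(N)=\max_{N'\in\mathcal N,\ N'\ge N}\big(\|\mathring f_N-\mathring f_{N'}\|^2-\tau r_{N'}\big)_+ .
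$$
The **selected frequency** $\hat N$ is the smallest minimizer of $\hat\beta(N)+\tau r_N$ over $\mathcal N$.

### 4.1 Representations of the estimator

Minimizing separately at each frequency gives, as in Theorem 2 of Kent and Ruppert (2022),
$$
\tilde f_n^\alpha=\tilde\varphi_\alpha\tilde h_n,\qquad \tilde\varphi_\alpha=\frac{\overline{\tilde g}}{|\tilde g|^2+\alpha w}.
$$
Near each zero $z$, the penalty suppresses a short interval of frequencies. Its width is governed by
$$
\epsilon=(\alpha N^{2m+2\nu})^{1/(2\mu)},\qquad \epsilon_z=\epsilon\,(|z|/N)^{(m+\nu)/\mu}.
$$
We need bounds that are local in $x$. With $I_j=[j,j+1)$, write
$$
\|v\|_{p,1}=\sum_j\|v\|_{L_p(I_j)},\qquad \|v\|_{p,\infty}=\sup_j\|v\|_{L_p(I_j)}.
$$

**Lemma 2.** *Assume (G2), $m\ge-\nu$, $\epsilon\le1$ and $1\le M\le N$.*

(i) *At $\omega=z+u$ with $z\in Z$ and $|u|\le1$, we have $|\tilde g|^2+\alpha w\ge c|z|^{-2\nu}(|u|+\epsilon_z)^{2\mu}$.*

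(ii) $\displaystyle\int_{-M}^M\frac{\alpha w}{|\tilde g|^2+\alpha w}\le CM\epsilon$.

(iii) *Assume also (G3) and (P). Define $\Phi_M$ by $\tilde\Phi_M(\omega)=\tilde\varphi_\alpha(\omega)\tilde K(\omega/2M)$. Then for every function $a$ with $\|a\|_{2,1}<\infty$,*
$$
\|\Phi_M*a\|_{2,\infty}\le CA_M\|a\|_{2,1},\qquad\text{where }A_M=\epsilon^{1-\mu}N^\nu(M/N)^\theta\ge M^\nu .
$$

*Proof.* Part (i) follows from (G2), since $|z+u|$ is comparable to $|z|$ and $\epsilon_z^{2\mu}=\alpha|z|^{2m+2\nu}$. In (ii), the integrand is at most $C\min\{1,(\epsilon/d(\omega))^{2\mu}\}$, whose integral over any unit interval is at most $C\epsilon$. Part (iii) is proved in Appendix B.1. ∎

### 4.2 Decomposing the error

Throughout this subsection assume (G1)–(G3) and (P), and let $f$ be a square-integrable pdf. Fix $N=2^J\in\mathcal N$, take $\alpha$ as in Definition 2, and write $r=r_N$. Then $\epsilon=r/N\le1$ and $N\le n$. At level $l$ we always write $M=N/2^l$.

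The targets of the $\hat U_l$ are $U_0=K_N*f$ and $U_l=2^lQ_M*f$ for $l\ge1$. Since $f\ge0$ and $Q(Mx)\ge|K(Nx)|$ by Fact 1,
$$
U_l\ge|U_0|,\qquad 1\le l\le J.\tag{2}
$$
Let $P=K$ if $l=0$, and $P=Q$ otherwise. The support of $\tilde Q$ shows that
$$
\hat U_l=\frac1n\sum_i\psi_l(\cdot-Y_i),\qquad \psi_l=2^l\,\Phi_M*P_M .
$$
Write $\hat U_l=U_l+b_l+\eta_l$, where $\eta_l=\hat U_l-\mathbb E\hat U_l$. Then $\tilde b_l=2^l\tilde P(\omega/M)(\tilde\varphi_\alpha\tilde g-1)\tilde f$. Lemma 2(ii) and $|\tilde f|\le1$ give
$$
\sup_x|b_l(x)|\le C2^lM\epsilon\le C_1r .\tag{3}
$$
The next lemma shows that, after projection, a uniform error of size $r$ costs only $O(r)$, however long the set on which it occurs.

**Lemma 3.** *For $u\in L_2(\mathbb R)$ and $t\ge0$, we have $\|\Pi u-f\|^2\le4t+\|(|u-f|-t)_+\|^2$.*

*Proof.* Let $e=\Pi u-f$, so that $\int|e|\le2$. Since $f\in\overline{\mathcal C}$, the variational inequality for the projection gives
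$$
\|e\|^2\le\int(u-f)e\le2t+\|(|u-f|-t)_+\|\,\|e\| .
$$
Now apply $xy\le(x^2+y^2)/2$. ∎

The envelope confines the noise at each level to a non-random set. Let $S_l=\{x:U_{l+1}(x)>r\}$ for $l<J$, and let $S_J=\mathbb R$.

**Lemma 4.** $\displaystyle\|\mathring f_N-f\|^2\le Cr+2\beta(N)+2\sum_{l=0}^J\int_{S_l}(|\eta_l|-r)_+^2$.

*Proof.* We claim that at every $x$,
$$
|V_+-(U_0)_+|\le(C_1+2)r+\max_l|\eta_l|\mathbf 1_{S_l}.\tag{4}
$$
Let $l$ be the smallest index with $x\in S_l$. Either $l=0$, or $U_l(x)\le r$. In both cases (2) gives $U_l-U_0\le2r$. Hence $V\le\hat U_l\le U_0+(C_1+2)r+|\eta_l|$, which is one side of (4).

The other side is immediate if $U_0(x)\le r$. If $U_0(x)>r$, then (2) puts $x$ in every $S_l$ and gives $V\ge U_0-C_1r-\max_l|\eta_l|$. This proves (4).

Since $|(U_0)_+-f|\le|U_0-f|$, the result follows from Lemma 3 with $u=V_+$ and $t=(C_1+3)r$. ∎

The natural scale of $\eta_l$ is $\sigma_l=2^lA_M\sqrt{M/n}$. Substituting $\epsilon^{2\mu}=N^{2\nu-1}/n$ gives
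$$
\sigma_l=r\,2^{-l\kappa},\qquad \kappa=\theta-\tfrac12>0 .
$$

**Lemma 5.** *Let $q\ge2$ and $s_l(x)^2=n^{-1}\mathbb E\psi_l(x-Y)^2$.*

(i) *We have $s_l(x)\le C\sigma_l$ and $\mathbb E|\eta_l(x)|^q\le(Cq)^q\sigma_l^{q-2}s_l(x)^2$.*

(ii) *Let $p\ge0$ satisfy $\int p\le C$ and $\|p\|_{\infty,1}\le CB$, and let $W=(\int|\eta_l|^qp)^{1/q}$. Then $\mathbb EW\le C_q\sigma_l$ and, for every $j\ge1$,*
$$
\mathbb E(W-2\mathbb EW)_+^j\le C_{q,j}\{\sigma_l(B/M)^{1/q}\}^j .
$$

The proof is in Appendix B.2. Write $r_N=r_1N^\gamma$ with $\gamma=1+(2\nu-1)/(2\mu)$, and put $s=2\gamma+2$.

**Corollary 6.** *There is a constant $C_0$ such that, for every real $B\in[1,N]$,*
$$
\mathbb E\big(\|\mathring f_N-f\|^2-C_0r_N\big)_+\le C\{\beta(B)+r_N(B/N)^s\}.
$$

*Proof.* Fix $q=\max(2,s/\kappa)$, so that $q\kappa\ge s\ge4$. We bound the integrals in Lemma 4 using $(|\eta|-r)_+^2\le r^{2-q}|\eta|^q$.

*The level $l=J$.* Here $M=1$, and $|\tilde\varphi_\alpha|\le C$ on $[-1,1]$ by (G2). Hence $\int s_J^2=\|\psi_J\|^2/n\le CN^2/n\le C\sigma_J^2$. By Lemma 5(i), the term has expectation at most
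$$
Cr^{2-q}\sigma_J^q=Cr^2N^{-q\kappa}\le Cr(B/N)^s .
$$

*The levels $l<J$.* Put $p=Q_{M/2}*|K_B|*f$ and $p'=Q_{M/2}*|f-K_B*f|$. Then $U_{l+1}\le2^{l+1}(p+p')$, so $S_l\subset S'\cup S''$, where
$$
S'=\{p>2^{-l-2}r\},\qquad S''=\{p'>2^{-l-2}r\}.
$$
By Chebyshev's inequality, $S''$ has measure at most $C4^lr^{-2}\beta(B)$. By Lemma 5(i), its expected contribution is at most $C4^l2^{-lq\kappa}\beta(B)$.

The contribution of $S'$ is at most $2^{l+2}r^{1-q}W^q$, and Fact 2 shows that $p$ satisfies the conditions of Lemma 5(ii). Put $\rho=2^{l/q}\sigma_l$ and $\zeta=(W-2\mathbb EW)_+/\rho$. Then
$$
W^q\le C\rho^q(1+\zeta^{qs}),\qquad \mathbb E\zeta^{qs}\le C(B/N)^s ,
$$
because $\sigma_l(B/M)^{1/q}=\rho(B/N)^{1/q}$. So $S'$ contributes at most $Cr\,4^l2^{-lq\kappa}(1+\zeta^{qs})$.

The factors $4^l2^{-lq\kappa}$ are summable. We collect the non-random multiples of $r$ into $C_0r$ and use $\beta(N)\le\beta(B)$. ∎

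## 5 Asymptotics

### 5.1 Rates of Convergence

**Theorem 7 (Minimax rate).** *Let $k,L>0$.*

(i) *Assume (G1)–(G3) and (P). There is a $\tau_0$, depending only on $g$ and $m$, such that for every fixed $\tau\ge\tau_0$,*
$$
\sup_{f\in\mathcal F_k(L)}\mathbb E\|\mathring f_{\hat N}-f\|^2\le Cn^{-\frac{2k}{4\mu k+2\mu+2\nu-1}} .
$$

(ii) *Assume (G2), (G4) and (G5). For large $n$, every estimator $f_n$ satisfies*
$$
\sup_{f\in\mathcal F_k(L)}\mathbb E\|f_n-f\|^2\ge cn^{-\frac{2k}{4\mu k+2\mu+2\nu-1}} .
$$

(iii) *Assume (G2) and (G4) with $\mu=1$, and suppose that $[N,2N]$ contains at least $cN$ zeros for all large $N$. Then the bound in (ii) holds with $n\log n$ in place of $n$.*

*Proof.* (i) Take $\tau_0=4C_0$. Let $N_0$ be the largest power of two not exceeding $n^{1/(4\mu k+2\mu+2\nu-1)}$. Then $r_{N_0}\le N_0^{-2k}\le1$, so $N_0\in\mathcal N$. Put
$$
\ell_N=\|\mathring f_N-f\|^2,\qquad R=\sum_{N\in\mathcal N,\ N\ge N_0}(\ell_N-C_0r_N)_+ .
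$$
Corollary 6, with $N=2^iN_0$ and $B=2^{i/2}N_0$, gives
$$
\mathbb ER\le C\sum_{i\ge0}\big(2^{-ik}N_0^{-2k}+2^{-i}r_{N_0}\big)\le CN_0^{-2k}.
$$
For $N\ge N_0$ we have $\|\mathring f_{N_0}-\mathring f_N\|^2\le4C_0r_N+4R$. Thus $\hat\beta(N_0)\le4R$, and so
$$
\hat\beta(\hat N)+\tau r_{\hat N}\le4R+\tau r_{N_0}.
$$
If $\hat N\ge N_0$, then $\ell_{\hat N}\le C_0r_{\hat N}+R\le2R+\tau r_{N_0}$. If $\hat N<N_0$, then
$$
\ell_{\hat N}\le2\{\hat\beta(\hat N)+\tau r_{N_0}\}+2\ell_{N_0}\le10R+5\tau r_{N_0}.
$$
Taking expectations proves (i).

(ii) Since $Z$ is symmetric, it contains $\{z_0+ja:j\ge0\}$ for some $z_0>0$ and $a\ge2$. For a positive integer $N$, define
$$
F(x)=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)e^{ijax},\qquad G(x)=F(x)\cos\{(z_0+2Na)x\}.
$$
The function $F$ is a Fejér kernel, so $F\ge|G|$. With $\epsilon=c_0N^{-2k-1}$ and $t\in\mathbb R$, let
$$
f_{t,\pm}=\tfrac12D_\epsilon\{1+F(\cdot-t)\pm G(\cdot-t)\},\qquad \Delta_t=f_{t,+}-f_{t,-}=D_\epsilon\,G(\cdot-t).\tag{5}
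$$
All nonzero frequencies of $F$ and $G$ have modulus at least $2$, so $\int f_{t,\pm}=1$. Also $f_{t,\pm}\ge D_\epsilon/2$.

The transform of $f_{t,\pm}$ is supported in $|\omega|\le CN$, and $\|f_{t,\pm}\|^2\le C\epsilon N$. For small $c_0$, therefore, both $f_{t,\pm}$ and $D_\epsilon$ belong to $\mathcal F_k(L)$.

The frequencies of $G$ lie in $Z$ and exceed $N$ in modulus, and its squared coefficients have sum of order $N$. Proposition 1 gives
$$
\|\Delta_t\|^2\ge cN^{-2k},\qquad \chi^2(g*f_{t,+},g*f_{t,-})\le C\epsilon^{2\mu}N^{1-2\nu}\le CN^{-(4\mu k+2\mu+2\nu-1)}.\tag{6}
$$
Take $N=\lceil n^{1/(4\mu k+2\mu+2\nu-1)}\rceil$ and apply Fact 3(c).

(iii) See Appendix B.3. ∎

*Remark.* The estimator in (i) does not depend on $k$ or $L$, and (i) needs no periodicity of the zeros. Parts (i) and (ii) determine the minimax rate for Example 1. Parts (i) and (iii) determine it up to a logarithmic factor for Example 2.

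### 5.2 The Unconstrained Solution

Call an estimator *linear* if it equals $n^{-1}\sum_i\Psi(Y_i)$ for a non-random measurable map $\Psi:\mathbb R\to L_2(\mathbb R)$, which may depend on $n$, $g$, $k$ and $L$. Deconvoluting kernel estimators, ridge estimators and SPeD with a kernel or histogram pilot are all linear when their tuning is non-random.

**Theorem 8 (Linear rate).** *Let $k,L>0$.*

(i) *For any error pdf $g$, any square-integrable pdf $f$, and all $\alpha>0$ and $N\ge1$,*
$$
\mathbb E\|f_n^\alpha-f\|^2\le2\beta(N)+\frac1\pi\int_{-N}^N\frac{\alpha w+1/n}{|\tilde g|^2+\alpha w}.
$$

(ii) *Assume (G2), $m\ge-\nu$ and $(m+\nu)(2-1/\mu)<2\nu+1$. With $N=n^{1/(4\mu k+2\mu+2\nu)}$ and $\alpha=N^{-2m}/n$,*
$$
\sup_{f\in\mathcal F_k(L)}\mathbb E\|f_n^\alpha-f\|^2\le Cn^{-\frac{2k}{4\mu k+2\mu+2\nu}} .
$$

(iii) *Assume (G2), (G4) and (G5). Every linear estimator has maximal risk over $\mathcal F_k(L)$ at least $cn^{-2k/(4\mu k+2\mu+2\nu)}$.*

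*Proof.* (i) The bias has transform
$$
\{\tilde K(\omega/N)-1\}\tilde f-\tilde K(\omega/N)\frac{\alpha w}{|\tilde g|^2+\alpha w}\tilde f .
$$
The integrated variance is at most $(2\pi n)^{-1}\int_{-N}^N|\tilde\varphi_\alpha|^2$. Now use $|\tilde f|\le1$ and $|\tilde\varphi_\alpha|^2\le(|\tilde g|^2+\alpha w)^{-1}$.

(ii) Here $\epsilon^{2\mu}=N^{2\nu}/n$, so $\epsilon=N^{-2k-1}$. By (G2) and Lemma 2(i),
$$
\int_{-N}^N\frac{1}{|\tilde g|^2+\alpha w}\le CN^{2\nu+1}+CN^{2\nu}\epsilon^{1-2\mu}\sum_{z\in Z,\ |z|\le N+1}\Big(\frac{|z|}N\Big)^{2\nu-(m+\nu)(2-1/\mu)} .
$$
The exponent exceeds $-1$, so the sum is $O(N)$ and the right side is $O(nN\epsilon)$. Together with Lemma 2(ii), this bounds the risk by $C(N^{-2k}+N\epsilon)\le CN^{-2k}$.

(iii) Let $R$ be the maximal risk, which we may assume finite. Use (5) with $N=\lceil n^{1/(4\mu k+2\mu+2\nu)}\rceil$ and the shifts $t_i=\pi i/(Na)$, $1\le i\le2N$. Write $\Delta_i=\Delta_{t_i}$ and $\bar h=g*D_\epsilon$.

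The indices $|j|<N$ are distinct modulo $2N$. By the discrete Parseval identity, for real $c_i$ the squared coefficients of $\sum_ic_iG(\cdot-t_i)$ sum to at most $N\sum c_i^2$. Proposition 1 then gives
$$
\int\frac{(\sum_ic_i\,g*\Delta_i)^2}{\bar h}\le\Lambda\sum_ic_i^2,\qquad \Lambda=C\epsilon^{2\mu}N^{1-2\nu}\le CN/n .
$$
By duality, $\sum_i(\int\xi\,(g*\Delta_i))^2\le\Lambda\int\xi^2\bar h$ for every $\xi\in L_2(\bar h)$.

Apply this to each coordinate of $\Psi-\int\Psi\bar h$ in an orthonormal basis of $L_2(\mathbb R)$. We have $\int g*\Delta_i=0$, and the integrated variance of the estimator at $f=D_\epsilon$ is at most $R$. Hence the functions $v_i=\int\Psi(y)\,(g*\Delta_i)(y)\,dy$ satisfy
$$
\sum_i\|v_i\|^2\le\Lambda nR\le CNR .
$$
The biases at $f_{t_i,+}$ and $f_{t_i,-}$ have norm at most $\sqrt R$, so $\|v_i-\Delta_i\|\le2\sqrt R$. Averaging $\|\Delta_i\|^2\le8R+2\|v_i\|^2$ over the $2N$ shifts and using (6) gives $cN^{-2k}\le CR$. ∎

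*Remark.* Part (i) contains the zero-free cases of Kent and Ruppert's Theorem 9, without their restriction $1\le k\le2m$. For $m\ge0$ and $\alpha=N^{-2m}/n$, the bound is at most $2\beta(N)+Cn^{-1}\int_{-N}^N|\tilde g|^{-2}$. This gives the classical rates:

- $(\log n)^{-k}$ for normal errors, with $N^2=\frac12\log n$;
- $(\log n)^{-2k}$ for Cauchy errors, with $N=\frac14\log n$;
- $n^{-2k/(2k+5)}$ for Laplace errors, with $N=n^{1/(2k+5)}$.

### 5.3 Constrained Solution

Kent and Ruppert project SPeD onto a set of densities and show that this does not harm its rate. When $\tilde g$ has periodic zeros, projection onto $\overline{\mathcal C}$ improves the exponent. Even without the envelope, it comes within a logarithm of Theorem 7.

**Proposition 9.** *Assume (G1)–(G3) and (P). Let $N=N_0$ be as in the proof of Theorem 7, and let $\alpha=N^{-2m-1}/n$. For $n\ge3$,*
$$
\sup_{f\in\mathcal F_k(L)}\mathbb E\|\Pi f_n^\alpha-f\|^2\le Cn^{-\frac{2k}{4\mu k+2\mu+2\nu-1}}\log n .
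$$

*Proof.* Let $C_2$ be the constant in the moment bound of Lemma 5(i), and put $t=eC_2qr$. By (3) and Lemma 3, the loss is at most $4(C_1r+t)+2\beta(N)+2\int(|\eta_0|-t)_+^2$. Since $\sigma_0=r$,
$$
\mathbb E\int(|\eta_0|-t)_+^2\le t^{2-q}\int\mathbb E|\eta_0|^q\le(eC_2q)^2e^{-q}\|\psi_0\|^2/n .
$$
We have $|\tilde\varphi_\alpha|\le C$ on $[-1,1]$ and $|\tilde\varphi_\alpha|^2\le1/(\alpha w)$ elsewhere, so $\|\psi_0\|^2$ is bounded by a power of $n$. Also $r\ge n^{-1/2}$. Taking $q$ to be a large multiple of $\log n$ makes the last display at most $Cr$. ∎

## 6 The Estimator in Practice

Once $f_n^\alpha$ is available, the envelope needs $\log_2N$ convolutions and a pointwise minimum. The projection is $(V-t)_+$, where $t\ge0$ is the smallest level at which the integral is at most one. If some mass is missing, spreading it uniformly over $[0,n]$ gives a pdf and changes the estimate by at most $n^{-1/2}$ in norm, so the rates are unaffected.

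We have not computed $\tau_0$ or studied finite-sample behavior. The advantage over linear estimators is a worst-case statement, driven by long comb-like densities such as (5). For light-tailed targets, the faster rates cited in Section 1 are available.

## Appendix A Supporting Facts

**Fact 1.** *Let $\tilde K(\omega)=\min\{1,2(1-|\omega|)_+\}$ and*
$$
Q(x)=\frac{8\sin^2((x-\pi)/4)}{(x-\pi)^2}+\frac{8\sin^2((x+\pi)/4)}{(x+\pi)^2}.
$$
*Then $\tilde Q$ is Lipschitz and supported in $[-\frac12,\frac12]$, $Q$ is comparable to $(1+x^2)^{-1}$, and $Q(x)\ge|K(y)|$ whenever $|y|\ge|x|$.*

*Proof.* The transform $\tilde Q$ is a triangle on $[-\frac12,\frac12]$ multiplied by $\cos\pi\omega$. The two squared sines sum to one, so $Q(x)\ge8/(|x|+\pi)^2$. Finally, $K(y)=2\{\cos(y/2)-\cos y\}/(\pi y^2)$, so
$$
|K(y)|\le\min\Big\{\frac3{4\pi},\frac4{\pi y^2}\Big\}\le\frac8{(|y|+\pi)^2}. \qquad∎
$$

**Fact 2.** *Let $M\ge1$.*

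(a) *If $1/p_1+1/p_2=1+1/p_3$ and $b\in\{1,\infty\}$, then $\|u*v\|_{p_3,b}\le2\|u\|_{p_1,1}\|v\|_{p_2,b}$.*

(b) *For $P\in\{K,Q\}$ and $1\le p\le\infty$, we have $\|P_M\|_{p,1}\le CM^{1-1/p}$.*

(c) *Assume (G1), and let $u\in L_2(\mathbb R)$ have transform supported in $[-M,M]$. Then $\mathbb Eu(x-Y)^2\le C\|u\|_{2,\infty}^2$ for all $x$, and $\sup|u|\le C\sqrt M\|u\|_{2,\infty}$.*

*Proof.* For (a), apply Young's inequality to $(u\mathbf 1_{I_i})*(v\mathbf 1_{I_j})$, which is supported in $I_{i+j}\cup I_{i+j+1}$, and sum. For (b), the two intervals adjacent to the origin contribute at most $CM^{1-1/p}$, and each other $I_j$ contributes at most $C/(Mj^2)$. For (c), part (a) gives $\|h\|_{\infty,1}\le2\|g\|_{\infty,1}$, which yields the first bound. The second follows from $u=K_{2M}*u$ with (a) and (b). ∎

**Fact 3.** *We use the following published results.*

(a) *(Rosenthal's inequality; Johnson, Schechtman and Zinn, 1985.) For independent centered $\xi_i$ and $q\ge2$,*
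$$
\mathbb E\Big|\sum\xi_i\Big|^q\le(Cq)^q\Big\{\Big(\sum\mathbb E\xi_i^2\Big)^{q/2}+\sum\mathbb E|\xi_i|^q\Big\}.
$$

(b) *(Talagrand's inequality; Bousquet, 2002.) Let $W=\sup_u\sum_iu(Y_i)$, over a countable class with $\mathbb Eu(Y)=0$, $|u|\le v$ and $n\mathbb Eu(Y)^2\le v^2$. Then $\mathbb P\{W>2\mathbb EW+Cv(1+y)\}\le e^{-y}$ for $y>0$.*

(c) *(Two-point bound; Tsybakov, 2009, Theorem 2.2.) If $n\chi^2(g*f_1,g*f_0)\le C$, every estimator has risk at least $c\|f_1-f_0\|^2$ at $f_0$ or at $f_1$, where $c$ depends only on $C$.*

(d) *(Fano's inequality; Tsybakov, 2009, Section 2.7.) If $\mathcal M\ge2$ distributions each have Kullback–Leibler divergence at most $\mathcal K$ from a fixed distribution, every test among them has average error probability at least $1-(\mathcal K+\log2)/\log\mathcal M$.*

## Appendix B Deferred Proofs

### B.1 Proof of Lemma 2(iii)

The inequality $A_M\ge M^\nu$ holds because $\epsilon\le1$ and $\theta\le\nu$. By the triangle inequality, it suffices to bound the norm of $a\mapsto\Phi_M*a$ from $L_2(I_j)$ to $L_2(I_i)$, uniformly in $i$ and $j$.

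Put $x_0=i-j$, and fix a smooth compactly supported $\chi$ equal to one on $[-1,1]$. The operator is unchanged if $\Phi_M$ is replaced by $\Phi_M\,\chi(\cdot-x_0)$. Its norm is therefore at most the supremum of the transform of this product, which is
$$
\sup_\xi\frac1{2\pi}\Big|\int\tilde\varphi_\alpha(\omega)b(\omega)e^{i\omega x_0}d\omega\Big|,\qquad b(\omega)=\tilde K(\omega/2M)\,\tilde\chi(\xi-\omega).
$$
The function $b$ is Lipschitz, vanishes for $|\omega|\ge2M$, and satisfies $|b|+|b'|\le C\langle\xi-\omega\rangle^{-2}$.

Where $d(\omega)=1$ and $|\omega|\le2M$, we have $|\tilde\varphi_\alpha|\le CM^\nu$, so this region contributes at most $CA_M$. Since the zeros are separated, it remains to show that for $z\in Z$ with $|z|\le3M$,
$$
\Big|\int_{-1}^1\tilde\varphi_\alpha(z+u)\,b(z+u)\,e^{iux_0}du\Big|\le CA_M\langle\xi-z\rangle^{-2}.\tag{7}
$$

*The case $\mu>1$.* Lemma 2(i) gives $|\tilde\varphi_\alpha(z+u)|\le C|z|^\nu(|u|+\epsilon_z)^{-\mu}$. The integral of this bound is at most
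$$
C|z|^\nu\epsilon_z^{1-\mu}=C\epsilon^{1-\mu}N^\nu(|z|/N)^\theta\le CA_M ,
$$
which proves (7).

*The case $\mu=1$.* Now $A_M=M^\nu$, and we need cancellation between the two sides of $z$. By (G2), $|\tilde g'(z)|\ge c|z|^{-\nu}$. For $0<|u|\le1$, consider the following vectors in $\mathbb C\times\mathbb R$:
$$
\mathbf x=\big(\tilde g(z+u),\sqrt{\alpha w(z+u)}\big),\qquad \mathbf y=\big(\tilde g'(z)u,\sqrt{\alpha w(z)}\big).
$$
By (G3) and the form of $w$, we have $|\mathbf x-\mathbf y|\le C|u||\mathbf y|$. Hence
$$
\Big|\frac{\mathbf x}{|\mathbf x|^2}-\frac{\mathbf y}{|\mathbf y|^2}\Big|=\frac{|\mathbf x-\mathbf y|}{|\mathbf x||\mathbf y|}\le\frac{C|u|}{|\tilde g(z+u)|}\le C|z|^\nu .
$$
Conjugating the first coordinates gives, with $\lambda^2=\alpha w(z)/|\tilde g'(z)|^2$,
$$
\tilde\varphi_\alpha(z+u)=\frac1{\tilde g'(z)}\,\frac u{u^2+\lambda^2}+O(|z|^\nu).
$$
The remainder contributes at most the right side of (7). So does replacing $b(z+u)$ by $b(z)$ in the main term. What is left is $b(z)/\tilde g'(z)$ times
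$$
\int_{-1}^1\frac{ue^{iux_0}}{u^2+\lambda^2}du=2i\int_0^1\frac{\sin ux_0}u\cdot\frac{u^2}{u^2+\lambda^2}\,du .
$$
The last factor increases in $u$ and lies in $[0,1]$, and the sine integral is bounded. By the second mean value theorem, this expression is bounded uniformly in $x_0$ and $\lambda$. This proves (7). ∎

### B.2 Proof of Lemma 5

(i) Lemma 2(iii) and Fact 2(b) give
$$
\|\psi_l\|_{2,\infty}\le C2^lA_M\sqrt M=C\sqrt n\,\sigma_l .
$$
By Fact 2(c), $s_l(x)\le C\sigma_l$ and $\sup|\psi_l|/n\le C\sigma_l\sqrt{M/n}\le C\sigma_l$. Now apply Fact 3(a).

(ii) The bound on $\mathbb EW$ follows from (i) and Jensen's inequality. Let $1/q+1/q'=1$. By duality, $W=\sup_\xi\int\eta_l\,\xi p$, where $\xi$ ranges over a countable dense subset of the unit ball of $L_{q'}(p\,dx)$. For such $\xi$, put $a(x)=\xi(-x)p(-x)$. Hölder's inequality gives
$$
\|a\|_{q',1}\le\sum_j\|p\|_{L_\infty(I_j)}^{1/q}\Big(\int_{I_j}|\xi|^{q'}p\Big)^{1/q'}\le\|p\|_{\infty,1}^{1/q}\le CB^{1/q}.
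$$
With $u=\psi_l*a$, we have
$$
\int\eta_l\,\xi p=\frac1n\sum_i\{u(-Y_i)-\mathbb Eu(-Y)\}.
$$
Fact 2(a) and (b) give $\|P_M*a\|_{2,1}\le CM^{1/2-1/q}\|a\|_{q',1}$. Lemma 2(iii) then yields
$$
\|u\|_{2,\infty}\le C2^lA_MM^{1/2-1/q}B^{1/q}=C\sqrt n\,v,\qquad v=\sigma_l(B/M)^{1/q}.
$$
By Fact 2(c) and $M\le n$, the summands are bounded by $Cv$ and have total variance at most $Cv^2$. Integrating the tail bound in Fact 3(b) finishes the proof. ∎

### B.3 Proof of Theorem 7(iii)

Let $N$ be large, and let $z_1,\dots,z_H$ be the zeros in $[N,2N]$, so that $cN\le H\le N$. Put
$$
\epsilon=c_0N^{-2k}\log N,\qquad \rho=c_1(N\log N)^{-1/2}.
$$
For $\xi\in\{-1,1\}^H$, define
$$
T_\xi(x)=\sum_j\xi_j\cos z_jx,\qquad f_\xi(x)=D_\epsilon(x)\{1+\rho D(\epsilon x)T_\xi(x)\}.
$$

We first find many $\xi$ for which $f_\xi\ge0$. A grid of mesh $N^{-2}$ in $|x|\le N/\epsilon$ has at most $N^{2k+4}$ points, and $|T_\xi'|\le2N^2$. By Hoeffding's inequality and a union bound, at least half of all $\xi$ satisfy $|T_\xi|\le C\sqrt{N\log N}$ on this interval. Call these $\xi$ good. Outside the interval, $D(\epsilon x)|T_\xi(x)|\le C/N$. For small $c_1$, every good $\xi$ therefore gives $f_\xi\ge0$.

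By Proposition 1, $\int f_\xi=1$ and
$$
\int|\omega|^{2k}|\tilde f_\xi|^2\le C\epsilon^{2k+1}+CN^{2k}\rho^2\epsilon H\le o(1)+Cc_0 .
$$
So for small $c_0$ and large $N$, every good $\xi$ gives $f_\xi\in\mathcal F_k(L)$.

By Hoeffding's inequality again, a Hamming ball of radius $H/4$ contains at most $2^He^{-H/8}$ points. Greedy selection thus yields at least $\frac12e^{H/8}$ good vectors at mutual distance at least $H/4$. For any two of them, Proposition 1 gives
$$
\|f_\xi-f_{\xi'}\|^2\ge c\rho^2\epsilon H\ge cN^{-2k}.
$$
It also bounds the Kullback–Leibler divergence of the law of the sample under $f_\xi$ from its law under $D_\epsilon$ by
$$
n\chi^2(g*f_\xi,g*D_\epsilon)\le Cn\epsilon^2N^{-2\nu}\rho^2H\le CnN^{-(4k+2\nu+1)}(\log N)\,H .
$$
If $N$ is a sufficiently large constant multiple of $(n\log n)^{1/(4k+2\nu+1)}$, this is at most $H/32$. By Fact 3(d), every test among the selected $f_\xi$ then errs with average probability at least $\frac12$. Applying this to the test that picks the $f_\xi$ nearest to $f_n$ shows that the maximal risk is at least $cN^{-2k}$. ∎
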